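\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clw}{\mathcal{W}}

\begin{document}

\title[Gradings and twisted isometries]{Gradings and orthogonal decompositions of twisted isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_1,\ldots,V_n$ be isometries on a Hilbert space such that $V_i^*V_j=U_{ij}^*V_jV_i^*$ for $i\neq j$, where the $U_{ij}$ are unitaries commuting with the isometries. Rakshit, Sarkar and Suryawanshi showed that such a tuple has a von Neumann--Wold decomposition, and expressed its $2^n$ summands in terms of wandering subspaces.

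\noindent We give a short proof of this theorem from first principles. The norm identity $\|V_i^{*m}V_jh\|=\|V_i^{*m}h\|$ yields a grading of the space by $\{0,1,\ldots,\infty\}^n$ in which $V_j$ adds one to the $j$-th coordinate of the degree. The decomposition, the formula for its summands and its uniqueness are then read off from the set of degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

Isometries are among the few Hilbert space operators whose structure is completely understood. A bounded linear operator $V$ on a complex Hilbert space $\clh$ is an \textit{isometry} if $V^*V=I$, and an isometry is a \textit{shift} if $\|V^{*m}h\|\to 0$ for every $h\in\clh$. The basic structure theorem is the following (see \cite[Theorem I.1.1]{NF}).

\begin{thm}[J. von Neumann and H. Wold]\label{thm: classic}
If $V$ is an isometry on $\clh$, then
\[
\clh=\Big(\bigoplus_{m\geq 0}V^m\ker V^*\Big)\oplus\Big(\bigcap_{m\geq 0}V^m\clh\Big).
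\]
Both summands reduce $V$, which is a shift on the first and a unitary on the second.
\end{thm}

For several isometries one asks for a splitting that does this for all of them at once. Write $I_n=\{1,\ldots,n\}$.

\begin{definition}[Orthogonal decompositions]
An \textit{orthogonal decomposition} of a tuple of isometries $(V_1,\ldots,V_n)$ on $\clh$ is a splitting $\clh=\bigoplus_{A\subseteq I_n}\clh_A$ into closed, possibly zero, subspaces reducing every $V_i$, such that $V_i|_{\clh_A}$ is a shift for $i\in A$ and a unitary for $i\notin A$.
\end{definition}

Such decompositions were obtained by S{\l}oci\'nski \cite{Slo} for doubly commuting pairs, by Sarkar \cite{S} for doubly commuting tuples, and by de Jeu and Pinto \cite{JP} for tuples that doubly commute up to unimodular scalars. Rakshit, Sarkar and Suryawanshi \cite{RSS} allowed unitary operators in place of the scalars.

\begin{definition}[$\clu_n$-twisted isometries]
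Let $n>1$, and let $U_{ij}$, $i\neq j$, be commuting unitaries on $\clh$ with $U_{ji}=U_{ij}^*$. A tuple of isometries $(V_1,\ldots,V_n)$ on $\clh$ is a \textit{$\clu_n$-twisted isometry} if every $V_k$ commutes with every $U_{ij}$ and
\[
V_i^*V_j=U_{ij}^*V_jV_i^* \qquad (i\neq j).
\]
\end{definition}

Our subject is their main result \cite[Theorem 3.6]{RSS}. Put $\clw_A=\bigcap_{i\in A}\ker V_i^*$; the multi-index notation is explained at the end of this section.

\begin{theorem*}[Rakshit, Sarkar and Suryawanshi]
For every $\clu_n$-twisted isometry, the spaces
\begin{equation}\label{eqn: HA}
\clh_A=\bigoplus_{k\in\Z_+^{A}}V_A^k\Big(\bigcap_{l\in\Z_+^{A^c}}V_{A^c}^l\clw_A\Big)\qquad(A\subseteq I_n)
\end{equation}
form an orthogonal decomposition.
\end{theorem*}

Two methods of proof are in use. The first, that of \cite{S,RSS}, is induction on the number of isometries: one applies Theorem \ref{thm: classic} inside each $\clw_A$ and rearranges the resulting sums and intersections. The second, due to de Jeu and Pinto \cite{JP} (see also Popescu \cite{Pop}), multiplies the commuting projections given by the Wold decompositions of the individual $V_i$. It is carried out for unitary twists in \cite[Theorem 3.7]{RSS2}, which is the most direct earlier proof known to us. The theorem has also been extended to contractions \cite{MM1}, isometries with equal range \cite{MM2}, near-isometries \cite{LNS}, and representations of product systems \cite{KRT,SS}.

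In the second method, most of the work goes into \eqref{eqn: HA}. Besides the commutativity of the projections, the proof in \cite{RSS2} needs:
\begin{enumerate}
\item the derived relation $V_iV_j=U_{ij}V_jV_i$ (\cite[Lemma 3.1]{RSS}, after \cite{JPS});
\item expressions for the Wold projections as strong limits of polynomials in $V_i$ and $V_i^*$ \cite[Lemma 2.2]{RSS2};
\item an inductive reordering of the products $\prod_{i\in A}V_i^{k_i}(I-V_iV_i^*)V_i^{*k_i}$, in which the twists are tracked until they cancel (\cite[Lemma 3.5]{RSS2}; compare \cite[Lemma 3.3]{JP});
\item a further induction, identifying $\bigcap_lV_1^{l_1}\cdots V_n^{l_n}\cls$ with $\bigcap_j\bigcap_mV_j^m\cls$ for a reducing subspace $\cls$ \cite[Lemma 3.6]{RSS2}.
\end{enumerate}

The proof given here needs none of these four steps, and does not assume Theorem \ref{thm: classic}. We remove the twists at the outset by taking norms. One lemma then shows that $\clh$ is graded by $\{0,1,\ldots,\infty\}^n$ and that each $V_j$ translates the grading. Every space occurring in \eqref{eqn: HA} is a sum of homogeneous pieces, so to identify it one only has to list its degrees. In particular, the existence of the decomposition and the formula for it come from the same computation.

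We retain one idea from \cite{JP}: the homogeneous pieces are shown to span $\clh$ by multiplying commuting resolutions of the identity. The projections onto these pieces already occur as terms of the expansions in \cite{JP,RSS2}. The compactification $\{0,1,\ldots,\infty\}^n$ with its translations is familiar from Wiener--Hopf $C^*$-algebras \cite{MR,Nica}, and the description of a unitary part by norms is classical \cite[Theorem I.3.2]{NF}. Our contribution is to replace steps (1)--(4) by the norm identity \eqref{eqn: norm} and the translation rule of Lemma \ref{lemma: grading}.

Section \ref{sec: example} illustrates the grading and is not used later. Section \ref{sec: main} contains the entire proof, followed by uniqueness. In Section \ref{sec: equal range} we show that the same proof covers the larger class of tuples studied in \cite{MM2}.

Throughout, $\Z_+=\{0,1,\ldots\}$ and $\Zb_+=\Z_+\cup\{\infty\}$, with $\infty+1=\infty$, and $e_1,\ldots,e_n$ are the standard unit vectors of $\Z_+^n$. For $A\subseteq I_n$ and $k=(k_i)_{i\in A}\in\Z_+^A$, we write $A^c=I_n\setminus A$ and $V_A^k=\prod_{i\in A}V_i^{k_i}$, with the factors in increasing order of $i$. The set $\Z_+^{\emptyset}$ has one element, the empty product is $I$, and $\clw_\emptyset=\clh$.

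\section{Examples}\label{sec: example}

The grading is visible in the model operators of \cite[Section 2]{RSS}. Fix a unitary $U$ on a Hilbert space $\clk$. Both pairs below are $\clu_2$-twisted isometries on $\clk$-valued Hardy spaces, with $U_{12}$ acting as $U$ on the coefficients.

\begin{example}
On $H^2_{\clk}(\D^2)$, let
\[
V_1(z^d\eta)=z^{d+e_1}\eta,\quad V_2(z^d\eta)=z^{d+e_2}U^{*d_1}\eta\qquad(d\in\Z_+^2,\ \eta\in\clk).
\]
The subspaces $\cle_d=z^d\clk$ satisfy $V_j\cle_d=\cle_{d+e_j}$. The twist affects individual vectors but does not appear in this rule.
\end{example}

\begin{example}
On $H^2_{\clk}(\D)$, let
\[
V_1(z^r\eta)=z^{r+1}\eta,\quad V_2(z^r\eta)=z^rU^{*r}\eta\qquad(r\in\Z_+,\ \eta\in\clk).
\]
Here $V_2$ is a unitary and maps each $z^r\clk$ onto itself. If we give $z^r\clk$ the degree $(r,\infty)$, then the rule $V_j\cle_d=\cle_{d+e_j}$ holds again, because $\infty+1=\infty$. Infinite degrees thus allow shifts and unitaries to be treated together.
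\end{example}

\section{Orthogonal decompositions}\label{sec: main}

Let $(V_1,\ldots,V_n)$ be a $\clu_n$-twisted isometry on $\clh$, and let $i\neq j$. Since $U_{ij}^*$ commutes with $V_i^*$, the defining relation gives $V_i^{*m}V_j=U_{ij}^{*m}V_jV_i^{*m}$. As $U_{ij}^{*m}V_j$ is an isometry,
\begin{equation}\label{eqn: norm}
\|V_i^{*m}V_jh\|=\|V_i^{*m}h\|\qquad(i\neq j,\ m\in\Z_+,\ h\in\clh).
\end{equation}
This is the only relation between the isometries that we shall use.

The \textit{layers} of $V_i$ are the closed subspaces
\[
\cll_i(r)=V_i^r\clh\ominus V_i^{r+1}\clh\quad(r\in\Z_+),\qquad \cll_i(\infty)=\bigcap_{m\in\Z_+}V_i^m\clh.
\]
They are mutually orthogonal, and a vector orthogonal to $\cll_i(0),\cll_i(1),\ldots$ lies successively in $V_i\clh,V_i^2\clh,\ldots$, hence in $\cll_i(\infty)$. Moreover, an isometry preserves orthogonal differences and intersections. Thus
\begin{equation}\label{eqn: layers}
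\clh=\bigoplus_{r\in\Zb_+}\cll_i(r)\quad\text{and}\quad V_i\cll_i(r)=\cll_i(r+1)\qquad(r\in\Zb_+).
\end{equation}
The following lemma extends \eqref{eqn: layers} to the whole tuple.

\begin{lem}\label{lemma: grading}
For $d\in\Zb_+^n$, put $\cle_d=\cll_1(d_1)\cap\cdots\cap\cll_n(d_n)$. Then
\[
\clh=\bigoplus_{d\in\Zb_+^n}\cle_d\quad\text{and}\quad V_j\cle_d=\cle_{d+e_j}\qquad(j\in I_n,\ d\in\Zb_+^n).
\]
\end{lem}

\begin{proof}
The projection of $h$ onto $V_i^m\clh$ has norm $\|V_i^{*m}h\|$. This number equals $\|h\|$ exactly when $h\in V_i^m\clh$, and vanishes exactly when $h\perp V_i^m\clh$. So whether $h$ lies in a given layer of $V_i$ depends only on the sequence $(\|V_i^{*m}h\|)_{m\geq0}$, and \eqref{eqn: norm} gives
\begin{equation}\label{eqn: iff}
h\in\cll_i(r)\iff V_jh\in\cll_i(r)\qquad(i\neq j,\ r\in\Zb_+).
\end{equation}
By \eqref{eqn: layers}, the vectors of $\cll_j(d_j+1)$ are the $V_jh$ with $h\in\cll_j(d_j)$. By \eqref{eqn: iff}, such a vector lies in $\cle_{d+e_j}$ if and only if $h\in\cle_d$. Hence $V_j\cle_d=\cle_{d+e_j}$.

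The $\cle_d$ are mutually orthogonal by \eqref{eqn: layers}. To see that they span $\clh$, let $Q_i(r)$ be the orthogonal projection onto $\cll_i(r)$, and let $j\neq i$. Since $V_j$ leaves every layer of $V_i$ invariant, it commutes with $Q_i(r)$. Therefore each $V_j^m\clh$ is invariant under, and so reduces, the self-adjoint operator $Q_i(r)$. The layers of $V_j$ then reduce $Q_i(r)$ too; that is, $Q_i(r)$ commutes with every $Q_j(s)$. Consequently $Q_1(d_1)\cdots Q_n(d_n)$ is the projection onto $\cle_d$. Applying Pythagoras' theorem to each of the $n$ decompositions \eqref{eqn: layers} gives
\[
\|h\|^2=\sum_{d\in\Zb_+^n}\|Q_1(d_1)\cdots Q_n(d_n)h\|^2\qquad(h\in\clh),
\]
so only the zero vector is orthogonal to all the $\cle_d$.
\end{proof}

We can now read off the decomposition.

\begin{thm}\label{thm: main}
Let $(V_1,\ldots,V_n)$ be a $\clu_n$-twisted isometry on $\clh$ or, more generally, a tuple of isometries satisfying \eqref{eqn: norm}. Then the sums in \eqref{eqn: HA} are orthogonal, and the spaces $\clh_A$ form an orthogonal decomposition of the tuple.
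\end{thm}

\begin{proof}
Let $h_d$ denote the component of $h\in\clh$ in $\cle_d$. For $S\subseteq\Zb_+^n$, let $\cle(S)=\bigoplus_{d\in S}\cle_d$, the space of vectors whose components vanish off $S$. The map $S\mapsto\cle(S)$ takes complements to orthogonal complements and preserves arbitrary intersections. By Lemma \ref{lemma: grading},
\begin{equation}\label{eqn: translate}
V_i\,\cle(S)=\cle(S+e_i).
\end{equation}
In particular, $V_i^m\clh=\cle(\{d:d_i\geq m\})$, and so $\ker V_i^*=\cle(\{d:d_i=0\})$. Intersecting over $i\in A$ and translating by $l\in\Z_+^{A^c}$, we get
\[
V_{A^c}^l\clw_A=\cle\big(\{d: d_i=0\text{ for }i\in A,\ \ d_j\geq l_j\text{ for }j\in A^c\}\big).
\]
Exactly one degree meets these conditions for every $l$, namely the one equal to $0$ on $A$ and to $\infty$ on $A^c$. The operator $V_A^k$ translates it to the degree equal to $k$ on $A$ and to $\infty$ on $A^c$. Distinct $k$ give distinct degrees, so the sum in \eqref{eqn: HA} is orthogonal, and
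\[
\clh_A=\cle(\Omega_A),\quad\text{where}\quad\Omega_A=\{d: d_i<\infty\text{ if and only if }i\in A\}.
\]

The sets $\Omega_A$ partition $\Zb_+^n$, and $\Omega_A+e_i\subseteq\Omega_A$ for all $i$. Thus $\clh=\bigoplus_A\clh_A$, and all the summands are invariant under, hence reduce, every $V_i$. If $i\notin A$, then $\Omega_A+e_i=\Omega_A$, so $V_i|_{\clh_A}$ is a unitary. Finally, for every $h\in\clh$,
\begin{equation}\label{eqn: limit}
\|V_i^{*m}h\|^2=\sum_{d:\,d_i\geq m}\|h_d\|^2\longrightarrow\sum_{d:\,d_i=\infty}\|h_d\|^2\qquad(m\to\infty).
\end{equation}
If $i\in A$ and $h\in\clh_A$, the limit is zero, so $V_i|_{\clh_A}$ is a shift.
\end{proof}

The last display also gives the uniqueness statements of \cite[Proposition 3.7 and Corollary 3.8]{RSS}.

\begin{cor}\label{cor: unique}
In the setting of Theorem \ref{thm: main}, let $\cls$ be a closed subspace reducing every $V_i$. If $V_i|_{\cls}$ is a shift for $i\in A$ and a unitary for $i\notin A$, then $\cls\subseteq\clh_A$, and conversely. In particular, the orthogonal decomposition is unique.
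\end{cor}

\begin{proof}
By \eqref{eqn: limit}, a vector $h$ lies in $\clh_A=\cle(\Omega_A)$ if and only if $\lim_m\|V_i^{*m}h\|$ is $0$ for $i\in A$ and $\|h\|$ for $i\notin A$. These conditions hold for all $h\in\cls$ precisely when the restrictions $V_i|_{\cls}$ are shifts and unitaries, respectively. If $\clh=\bigoplus_A\cls_A$ is another orthogonal decomposition, then $\cls_A\subseteq\clh_A$ for all $A$, and equality holds because the $\cls_A$ span $\clh$.
\end{proof}

\section{Isometries with equal range}\label{sec: equal range}

Majee and Maji \cite{MM2} call $(V_1,\ldots,V_n)$ a tuple of \textit{isometries with equal range} if the $V_i$ are isometries and, for all $i<j$ and $p,q\in\Z_+$,
\begin{equation}\label{eqn: equal range}
V_i^pV_j^q\clh=V_j^qV_i^p\clh\quad\text{and}\quad V_i^{*p}V_j^q\clh=V_j^qV_i^{*p}\clh.
\end{equation}
They prove that such a tuple has a unique orthogonal decomposition, given by \eqref{eqn: HA}. Their class turns out to be exactly the one treated in Section \ref{sec: main}.

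\begin{prop}
A tuple of isometries satisfies \eqref{eqn: norm} if and only if it satisfies \eqref{eqn: equal range}.
\end{prop}

\begin{proof}
Assume \eqref{eqn: norm}. By \eqref{eqn: translate}, both sides of the first equality in \eqref{eqn: equal range} are $\cle(\{d:d_i\geq p,\ d_j\geq q\})$. Also $V_j^q\clh=\cle(\{d:d_j\geq q\})$ reduces $V_i$. Since the adjoint of an isometry is onto, $V_i^{*p}V_j^q\clh=V_j^q\clh=V_j^qV_i^{*p}\clh$.

Conversely, assume \eqref{eqn: equal range} and let $i<j$. Then $V_j^m\clh$ reduces $V_i$, and $V_i^m\clh$ is invariant under $V_j$. The latter space is invariant under $V_j^*$ as well: since $V_jV_j^*$ commutes with $V_i$,
\[
V_j^*V_i^m\clh=V_j^*(V_jV_j^*)V_i^m\clh=V_j^*V_i^mV_j\clh=V_j^*V_jV_i^m\clh=V_i^m\clh.
\]
So for all $i\neq j$, in either order, the projection $P=V_i^mV_i^{*m}$ commutes with $V_j$. Hence $\|V_i^{*m}V_jh\|=\|PV_jh\|=\|Ph\|=\|V_i^{*m}h\|$.
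\end{proof}

Theorem \ref{thm: main} and Corollary \ref{cor: unique} therefore give a short proof of the decomposition theorem of \cite{MM2} as well.

\begin{thebibliography}{99}

\bibitem{JP}
M. de Jeu and P. R. Pinto, \emph{The structure of doubly non-commuting isometries}, Adv. Math. 368 (2020), 107149; arXiv:1801.09716.

\bibitem{JPS}
P. E. T. J{\o}rgensen, D. P. Proskurin and Yu. S. Samo\u{\i}lenko, \emph{On $C^*$-algebras generated by pairs of $q$-commuting isometries}, J. Phys. A 38 (2005), 2669--2680.

\bibitem{KRT}
N. Kumar, A. Rohilla and H. Trivedi, \emph{Wold-type decomposition for doubly twisted left-invertible covariant representations}, arXiv:2601.13950.

\bibitem{LNS}
S. Lata, S. S. Negi and D. Singh, \emph{Doubly twisted near-isometries: Classification and a Wold-type decomposition}, arXiv:2603.02822.

\bibitem{MM1}
S. Majee and A. Maji, \emph{Wold-type decomposition for $\mathcal{U}_n$-twisted contractions}, arXiv:2207.02115.

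\bibitem{MM2}
S. Majee and A. Maji, \emph{Wold decomposition for isometries with equal range}, arXiv:2309.04445.

\bibitem{MR}
P. S. Muhly and J. N. Renault, \emph{$C^*$-algebras of multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc. 274 (1982), 1--44.

\bibitem{Nica}
A. Nica, \emph{$C^*$-algebras generated by isometries and Wiener--Hopf operators}, J. Operator Theory 27 (1992), 17--52.

\bibitem{Pop}
G. Popescu, \emph{Doubly $\Lambda$-commuting row isometries, universal models, and classification}, arXiv:2001.10780.

\bibitem{RSS}
N. Rakshit, J. Sarkar and M. Suryawanshi, \emph{Orthogonal decompositions and twisted isometries}, arXiv:2104.07628.

\bibitem{RSS2}
N. Rakshit, J. Sarkar and M. Suryawanshi, \emph{Orthogonal decompositions and twisted isometries. II}, J. Operator Theory 92 (2024), 257--281. Results are numbered as in arXiv:2209.14014.

\bibitem{S}
J. Sarkar, \emph{Wold decomposition for doubly commuting isometries}, Linear Algebra Appl. 445 (2014), 289--301.

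\bibitem{Slo}
M. S{\l}oci\'nski, \emph{On the Wold-type decomposition of a pair of commuting isometries}, Ann. Polon. Math. 37 (1980), 255--262.

\bibitem{SS}
B. Solel and M. Suryawanshi, \emph{Twisted representations of product systems of $C^*$-correspondences: Wold decomposition and unitary extensions}, arXiv:2601.09391.

\bibitem{NF}
B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, second edition, Springer, New York, 2010.

\end{thebibliography}

\end{document}
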